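\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tM}{\widetilde{M}}

\title[Sharp Codimension Bounds]{Sharp Codimension Bounds for Ancient Mean Curvature Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We bound the codimension of an ancient mean curvature flow by the spectrum of its tangent flow at $-\infty$, without assuming a rate of convergence. For every closed shrinker and every polynomial rate, we determine the largest codimension that occurs. For connected curves we need no hypothesis on the tangent flow, and we prove the sharp entropy bound conjectured by Stryker and Sun. Finally, we show that the best constant in the codimension bound of Colding--Minicozzi for $n$-dimensional flows is $(1+o(1))n$.
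\end{abstract}

\section{Introduction}

A mean curvature flow is a family of immersed submanifolds $M_t^n\subset\R^N$ whose position vector solves
\[
\partial_t x=\Delta_{M_t}x=-\vec H.
\]
The flow is \emph{ancient} if it exists for all sufficiently negative times. Blow-ups at singularities are ancient, and one would like to know how many dimensions of $\R^N$ they can occupy.

Our ancient flows are smooth, defined for $t\le-1$, and proper on compact time intervals. They need not be embedded or connected, and all integrals count multiplicity. We write $D$ for the dimension of the smallest affine subspace containing the flow, so that the codimension is $D-n$. We write $\Lambda=\sup_t\lambda(M_t)$, where
\[
\lambda(M)=\sup_{s>0,\ y\in\R^N}(4\pi s)^{-\frac n2}\int_M e^{-\frac{|x-y|^2}{4s}}
\]
is the entropy \cite{CM-generic}. If $\Lambda<\infty$, the subsequential limits of $M_t/\sqrt{-t}$ as $t\to-\infty$ are the \emph{tangent flows at $-\infty$}. They are possibly singular shrinkers, that is, solutions of $\vec H=x^\perp/2$. For a shrinker $\Sigma$, let
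\[
0=\mu_0\le\mu_1\le\mu_2\le\cdots
\]
be the eigenvalues of $-\cL$, where $\cL=\Delta-\frac12\nabla_{x^T}$ is the drift Laplacian. The coordinate functions are eigenfunctions with eigenvalue $\frac12$.

We begin with closed tangent flows.

\begin{theorem}\label{thm:closed}
Let $\Sigma^n$ be a closed immersed shrinker whose linear span $E$ has dimension $k$. Let $M_t$ be an ancient flow such that, for $t\ll0$, $M_t/\sqrt{-t}$ is the graph over $\Sigma$ of a smooth family of normal vector fields with $C^1$ norm $\epsilon(t)$. Let $0<\eta<\frac12$.
\begin{enumerate}
\item[(i)] If $\epsilon(t)\to0$ as $t\to-\infty$, then $D\le\#\{j\ge1:\mu_j\le\frac12\}$.
\item[(ii)] If $\epsilon(t)=O((-t)^{-\eta})$, then $D\le k+\#\{j\ge1:\mu_j\le\frac12-\eta\}$.
\item[(iii)] If $\epsilon(t)=o((-t)^{-\eta})$, then $D\le k+\#\{j\ge1:\mu_j<\frac12-\eta\}$.
\end{enumerate}
When $N$ is large enough, the bounds (ii) and (iii) are attained for every $\Sigma$ and every $\eta$. The bound (i) is attained whenever the $\frac12$-eigenspace has dimension $k$, and also for some $\Sigma$ whose $\frac12$-eigenspace is larger.
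\end{theorem}

Stryker and Sun \cite[Theorem 1.1]{SS} proved that $D=k$ if $\epsilon(t)=o((-t)^{\delta-1/2})$ for some $\delta<\mu_1$. This is the case of (ii) in which no eigenvalue is counted. If $0<\mu_1<\frac12$, then (iii) extends their theorem to the endpoint $\delta=\mu_1$, and for no such $\Sigma$ can $o$ be replaced by $O$ there. If $\mu_1=\frac12$, the endpoint statement can fail; see Proposition \ref{prop:torus}.

Part (i) does not need compactness. In Definition \ref{def:regular} we introduce \emph{regular} tangent flows. These are unique up to rotation, and they may be noncompact, multiply covered, or singular in codimension two. Let $\cP_d$ be the space of solutions of $\partial_tu=\Delta_{M_t}u$ with $|u|\le C_u(1+|x|^d+|t|^{d/2})$.

\begin{theorem}\label{thm:spectral}
If an ancient flow with $\Lambda<\infty$ has a regular tangent flow $\Sigma$ at $-\infty$, then
\[
\dim\cP_d\le\#\{j\ge0:\mu_j\le\tfrac d2\}\qquad\text{for all }d\ge0.
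\]
In particular, $D\le\#\{j\ge1:\mu_j\le\frac12\}$.
\end{theorem}

For curves, all assumptions on the tangent flow can be dropped.

\begin{theorem}\label{thm:curves}
Let $M_t\subset\R^N$ be a connected ancient curve shortening flow with $\Lambda<\infty$, and let $\Sigma$ be any tangent flow at $-\infty$. Counting multiplicity, either $\Sigma$ is a closed curve of turning number $m$ and $D\le2m$, or $\Sigma$ is a union of $m$ lines and $D\le m$. In both cases
\begin{equation}\label{eq:conj}
\Lambda\ge\frac D2\,\lambda(S^1).
\end{equation}
\end{theorem}

Inequality \eqref{eq:conj} is \cite[Conjecture 2.4]{SS}. For every even $D$, equality holds for one of the torus curves of \cite{AAAW}, by \cite[Corollary 2.3]{SS}. The conjecture has to be read for connected curves, because two skew lines violate it. The sharp bound for disconnected curves is $D+1\le2\Lambda$ (Corollary \ref{cor:disconnected}).

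Our last theorem applies to every ancient flow. Colding and Minicozzi \cite[Corollary 0.6]{CM-complexity} showed that $D\le C_n\Lambda$ for a dimensional constant $C_n$. A static plane shows that $C_n\ge n$.

\begin{theorem}\label{thm:entropy}
There are constants $\epsilon_n\to0$ such that every $n$-dimensional ancient flow with $\Lambda<\infty$ satisfies
\[
D\le\frac{(n+1)^{n+1}}{n^n}\,\Lambda-(n+1)\qquad\text{and}\qquad D\le(1+\epsilon_n)\,n\,\Lambda.
\]
Hence the best constant satisfies $C_n/n\to1$ as $n\to\infty$.
\end{theorem}

\subsection{Earlier Work and Remaining Questions}

Colding and Minicozzi \cite[Theorem 0.15]{CM-complexity} proved that an ancient flow with a round cylinder as tangent flow at $-\infty$ has codimension one. Theorem \ref{thm:spectral} is the corresponding bound for other shrinkers. Codimension one also follows from curvature pinching; see \cite{LNZ} and its references. Embedded ancient plane curves of finite entropy were classified by Choi, Seo, Su and Zhao \cite{CSSZ1,CSSZ2}. Recently S.~Wang \cite{Wang} proved $D\le\frac{27}4\lambda(\Sigma)-3$ for closed embedded shrinking surfaces. The first inequality of Theorem \ref{thm:entropy} extends his bound to all ancient flows in all dimensions. For large $n$, the second inequality improves the first by a factor tending to $e$.

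Three questions are left open. For $n\ge2$, Theorem \ref{thm:spectral} assumes uniqueness of the tangent flow up to rotation and a small singular set. In Theorem \ref{thm:closed}(i), we do not decide for a general $\Sigma$ how many of the non-coordinate $\frac12$-eigenfunctions can contribute to $D$. Finally, we do not find the exact value of $C_n$ for $n\ge2$; see Conjecture \ref{conj:sharp}.

\subsection{Strategy of the Proofs}

As in \cite{CM-complexity,SS}, we use that affine functions solve the heat equation along the flow. The Poincar\'e inequality argument of \cite{SS} detects the first eigenvalue. To detect all of them, we show that each caloric function of polynomial growth has a growth rate in the spectrum of $\Sigma$, and that no rate occurs more often than its multiplicity. The tool is a three-annulus lemma in the style of Simon \cite{Simon}. Similar arguments were used by Ding \cite{Ding} for harmonic functions and by Lotay, Schulze and Sz\'ekelyhidi \cite{LSS} for flows asymptotic to two planes.

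For curves, the spectrum is not enough: $m$ lines carry $2m$ independent caloric functions of at most linear growth. We count intersections with hyperplanes instead, using Angenent's Sturm theorem \cite{Angenent}, which is also a basic tool in \cite{CSSZ1,QSun}. The new point is that a generic hyperplane misses the flow on a large sphere for the whole relevant time interval. So we can ignore the distant parts of the curve, where we have no control.

For Theorem \ref{thm:entropy}, we find a time slice on which a Schr\"odinger operator has $D+1$ eigenvalues of average at most $\frac12$. A heat trace bound, as in \cite{CLY,Wang}, then gives the first inequality. For the second we use commutator identities of Harrell--Stubbe type \cite{HS}; see \cite{CP} for such identities on shrinkers and \cite{WX} for related lower bounds on heat traces. They show that eigenvalues near $\frac12$ force many more near $1,\frac32,2,\dots$, and these account for most of the heat trace.

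\subsection{Organization of the Paper}

The examples showing sharpness are built in \S2. Theorems \ref{thm:closed} and \ref{thm:spectral} are proved in \S3, Theorem \ref{thm:curves} in \S4, and Theorem \ref{thm:entropy} in \S5.

\section{Ancient flows of large codimension}

On an immersed $n$-dimensional submanifold we set
\[
d\gamma=(4\pi)^{-\frac n2}e^{-\frac{|x|^2}4}\,d\mathrm{vol},\qquad \phi=\frac{x^\perp}2-\vec H,
\]
and we write $F$ for the total mass of $\gamma$. Then $\cL$ is symmetric with respect to $\gamma$, and $\cL x=\phi-\frac x2$. The rescaled flow is $\tM_\tau=M_t/\sqrt{-t}$, where $\tau=-\log(-t)\le0$. Its position vector is denoted by $\tilde x$, and its normal velocity is $\phi$.

Let $\Sigma$ be a closed shrinker with span $E$ of dimension $k$. Let $f_0,f_1,\dots$ be orthonormal eigenfunctions, with $f_0$ constant. The graphs of $C^1$-small normal fields $V(\cdot,\tau)$ form a rescaled flow exactly when
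\begin{equation}\label{eq:graph}
\partial_\tau V=g_V^{ij}\nabla_i\nabla_jV+b(V,\nabla V)=LV+\cQ(V).
\end{equation}
Here the induced metric $g_V$ and the term $b$ are smooth functions of the base point, $V$ and $\nabla V$, and $b(0,0)=0$. The linearization $L=\cL+\frac12+\langle A_{ij},\cdot\rangle A_{ij}$ is self-adjoint on normal fields, and $\cQ$ vanishes to second order. For a constant vector $e\perp E$ we have $L(f_je)=(\frac12-\mu_j)f_je$.

The next construction is a strong unstable manifold argument; compare Choi--Mantoulidis \cite{ChMa}.

\begin{proposition}\label{prop:existence}
Let $0<\eta<\frac12$ and $\ell=\#\{j\ge1:\mu_j\le\frac12-\eta\}$. There is an ancient flow in $E\times\R^\ell$ that converges to $\Sigma$ with $\epsilon(t)=O((-t)^{-\eta})$ and has $D=k+\ell$.
\end{proposition}

\begin{proof}
Fix $\alpha\in(0,1)$. For $m\in\{0,2\}$, define weighted parabolic H\"older norms
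\[
\|V\|_{m,\beta}=\sup_{\tau\le0}e^{-\beta\tau}\|V\|_{C^{m+\alpha,(m+\alpha)/2}(\Sigma\times[\tau-1,\tau])}.
\]
When $\|V\|_{2,\eta}$ and $\|V'\|_{2,\eta}$ are small,
\[
\|\cQ(V)-\cQ(V')\|_{0,2\eta}\le C(\|V\|_{2,\eta}+\|V'\|_{2,\eta})\|V-V'\|_{2,\eta}.
\]
Choose $\beta\in(\eta,2\eta)$ outside the spectrum of $L$. Let $\Pi_+$ and $\Pi_-$ be the projections onto the eigenvalues above and below $\beta$, so $\Pi_+$ has finite rank. Then
\[
Gh(\tau)=\int_{-\infty}^\tau e^{(\tau-\sigma)L}\Pi_-h(\sigma)\,d\sigma-\int_\tau^0e^{(\tau-\sigma)L}\Pi_+h(\sigma)\,d\sigma
\]
solves $(\partial_\tau-L)Gh=h$ and satisfies $\|Gh(\tau)\|_{L^2}\le Ce^{\beta\tau}\|h\|_{0,\beta}$. Schauder estimates give
\[
\|Gh\|_{2,\eta}\le\|Gh\|_{2,\beta}\le C\|h\|_{0,\beta}\le C\|h\|_{0,2\eta}.
\]

Let $e_1,\dots,e_\ell$ be the standard basis of $\R^\ell$, and set $V_0=\sum_{j=1}^\ell e^{(1/2-\mu_j)\tau}f_je_j$. Then $\partial_\tau V_0=LV_0$ and $\|V_0\|_{2,\eta}<\infty$. For small $\delta>0$, the map $V\mapsto\delta V_0+G\cQ(V)$ is a contraction of the ball $\|V\|_{2,\eta}\le2\delta\|V_0\|_{2,\eta}$. Its fixed point solves \eqref{eq:graph}, is smooth, and satisfies $\|V-\delta V_0\|_{2,\eta}\le C\delta^2$.

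At $\tau=0$, the coordinates of the graph are $x_a+O(\delta)$ for $a\le k$ and $\delta(f_j+O(\delta))$ for $j\le\ell$. The functions $1,f_1,\dots,f_\ell,x_1,\dots,x_k$ are linearly independent on $\Sigma$, because the $x_a$ have eigenvalue $\frac12>\mu_\ell$. Hence the graph lies in no affine hyperplane when $\delta$ is small.
\end{proof}

Eigenfunctions with eigenvalue exactly $\frac12$ can also add dimensions. Our example is a higher dimensional version of the torus curves of \cite{AAAW}.

\begin{proposition}\label{prop:torus}
There is a closed connected shrinker $\Sigma^9$ with $k=18$ and $\mu_1=\dots=\mu_{20}=\frac12<\mu_{21}$, and an ancient flow converging to it with $\epsilon(t)\to0$ and $D=20$.
\end{proposition}

\begin{proof}
Let $\Gamma=\{v\in\Z^9:v_1+\dots+v_9\in3\Z\}$ and $\xi=(\frac13,\dots,\frac13)$. The dual lattice of $\Gamma$ is $\Z^9+\Z\xi$. Its nonzero vectors of length at most $1$ are the unit vectors $\pm e_1,\dots,\pm e_9,\pm\xi$. Immerse $\R^9/2\pi\Gamma$ in $\mathbb C^{10}$ by
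\[
x(\theta)=\big(\sqrt a\,e^{i\theta_1},\dots,\sqrt a\,e^{i\theta_9},\sqrt b\,e^{i\xi\cdot\theta}\big).
\]
The induced metric is $aI+b\,\xi\otimes\xi$. Taking $(a,b)=(2,0)$ gives a shrinker $\Sigma$, a triple cover of the Clifford torus. On it $\cL=\Delta$, and the eigenvalues are $|\zeta|^2/2$ for $\zeta$ in the dual lattice. So its spectrum is as claimed.

For these immersions, mean curvature flow is the system
\[
\dot a=-2+\frac{2b}{9(a+b)},\qquad \dot b=-\frac{2b}{a+b}.
\]
Start from $a,b>0$ at $t=-1$. Going backward, both functions increase at a bounded rate, so the solution is ancient and $a\le C|t|$. The ratio $z=b/a$ satisfies
\[
\frac{d}{dt}\log z=\frac{16}{9a}\cdot\frac z{1+z}.
\]
Since $\int_{-\infty}^{-1}dt/a=\infty$, we get $z\to0$ as $t\to-\infty$. Hence $a/|t|\to2$ and $b/|t|\to0$, which gives $\epsilon(t)\to0$. Since $b>0$, the flow spans $\mathbb C^{10}$.
\end{proof}

\section{Codimension bounds by the spectrum}

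\subsection{Gaussian estimates}

Let $M_t$ be an ancient flow with $\Lambda<\infty$, and let $\cP=\bigcup_d\cP_d$. For $u,v\in\cP$, set
\[
J_\tau(u,v)=\int_{\tM_\tau}uv\,d\gamma,\qquad I_u(\tau)=J_\tau(u,u).
\]
We use three consequences of the weighted monotonicity formula; see \cite[Theorem 4.13]{Ecker} and \cite[\S\S2--3]{CM-complexity}. First, $I_u(\tau)\le Ce^{-d\tau}$ for $u\in\cP_d$. Second, $J_\tau(u,v)$ is locally absolutely continuous, with
\begin{equation}\label{eq:mono}
\frac d{d\tau}J_\tau(u,v)=-\int_{\tM_\tau}\big(2\langle\nabla u,\nabla v\rangle+uv|\phi|^2\big)\,d\gamma.
\end{equation}
Third, if $p\in M_{t_0}$ has position $x_0$ and $t<t_0$, then
\begin{equation}\label{eq:meanvalue}
|u(p,t_0)|\le(4\pi(t_0-t))^{-\frac n2}\int_{M_t}|u|\,e^{-\frac{|x-x_0|^2}{4(t_0-t)}}.
\end{equation}
By \eqref{eq:mono}, $I_u$ is nonincreasing. So an affine function that vanishes on one time slice vanishes on all later ones, and $M_t$ itself has a $D$-dimensional affine hull for $t\ll0$.

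Let $\sigma>0$ and $q=e^{-\sigma/2}$. Rescaling \eqref{eq:meanvalue} and applying Cauchy--Schwarz, we get at any point $\tilde x$ of $\tM_\tau$
\[
u^2\le I_u(\tau-\sigma)\,\frac{(4\pi)^{-n/2}}{(1-q^2)^n}\int_{\tM_{\tau-\sigma}}\exp\Big(\frac{|y|^2}4-\frac{|y-q\tilde x|^2}{2(1-q^2)}\Big)\,d\mathrm{vol}(y).
\]
Completing the square and using the entropy bound gives
\begin{equation}\label{eq:pointwise}
u^2\le\Lambda(1-q^4)^{-\frac n2}\,e^{\theta|\tilde x|^2}I_u(\tau-\sigma),\qquad \theta=\frac{q^2}{2(1+q^2)}<\frac14.
\end{equation}

We also need a heat trace bound. For closed shrinking surfaces it is \cite[Lemma 3.1]{Wang}. The potential below makes the same comparison work on any submanifold.

\begin{lemma}\label{lem:trace}
Let $\Omega^n$ be a compact immersed submanifold, possibly with smooth boundary. Let $\nu_0\le\nu_1\le\cdots$ be the Dirichlet eigenvalues of $\cA=-\cL+\frac14|\phi|^2$. Then
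\[
\sum_jq^{2\nu_j}\le\lambda(\Omega)(1-q)^{-n}\qquad\text{for }0<q<1.
\]
\end{lemma}

\begin{proof}
Fix an interior point $p$ with position $y$. With $q=e^{-s/2}$, let
\[
G(x,s)=e^{g(x,s)}=(1-q^2)^{-\frac n2}\exp\Big(-\frac{|qx-y|^2}{4(1-q^2)}\Big),
\]
and let $\bar\nabla$ be the gradient in $\R^N$. The Hessian of $g$ is $-\frac{q^2}{2(1-q^2)}$ times the identity. Direct differentiation gives
\begin{align*}
\partial_sG&=G\Big(-\frac{nq^2}{2(1-q^2)}+|\bar\nabla g|^2-\frac12\langle x,\bar\nabla g\rangle\Big),\\
\cL G&=G\Big(-\frac{nq^2}{2(1-q^2)}+|(\bar\nabla g)^T|^2+\Big\langle\phi-\frac x2,\bar\nabla g\Big\rangle\Big).
\end{align*}
Therefore $(\partial_s+\cA)G=G\,|(\bar\nabla g)^\perp-\frac12\phi|^2\ge0$.

Let $K_s\ge0$ be the Dirichlet heat kernel of $\cA$ with respect to $\gamma$. By Green's formula, $\int G(\cdot,s')K_{s-s'}(p,\cdot)\,d\gamma$ is nondecreasing in $s'\in(0,s)$. It tends to $G(y,s)$ as $s'\to s$, and its limit as $s'\to0$ is at least $e^{-|y|^2/4}K_s(p,p)$. So $K_s(p,p)\le e^{|y|^2/4}G(y,s)$. Integrating in $p$,
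\[
\sum_je^{-s\nu_j}\le(4\pi(1-q^2))^{-\frac n2}\int_\Omega e^{-\frac{1-q}{1+q}\frac{|x|^2}4}\le\lambda(\Omega)(1-q)^{-n}.\qedhere
\]
\end{proof}

\subsection{Growth rates of caloric functions}

\begin{definition}\label{def:regular}
Let $\Sigma$ be a smooth immersed shrinker without boundary, not necessarily complete or connected. It is a \emph{regular tangent flow at $-\infty$} if the following hold.
\begin{enumerate}
\item[(a)] Each sequence $\tau_i\to-\infty$ has a subsequence along which $\tM_{\tau_i+s}$ converges smoothly to $\Sigma$ after rotations. That is, there are $O_i\in O(N)$, open sets $\Omega_i$ exhausting $\Sigma$, and smooth families of embeddings $\psi_{i,s}:\Omega_i\to\tM_{\tau_i+s}$, with $s$ in intervals exhausting $\R$, such that $X_i(p,s)=O_i\tilde x(\psi_{i,s}(p))$ converges to the immersion of $\Sigma$ in $C^\infty_{loc}(\Sigma\times\R)$.
\item[(b)] $F(\tM_\tau)\to F(\Sigma)$ as $\tau\to-\infty$.
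\item[(c)] $C_c^\infty(\Sigma)$ is dense in $W^{1,2}(\Sigma,\gamma)$.
\end{enumerate}
\end{definition}

Fatou's lemma gives $\lambda(\Sigma)\le\Lambda$. Condition (c) holds if $\Sigma$ is complete. By the usual capacity argument, it also holds if $\Sigma$ is properly immersed in the complement of a closed set of locally finite $(n-2)$-dimensional Hausdorff measure.

We let $-\cL$ be the self-adjoint operator with form domain $W^{1,2}(\Sigma,\gamma)$. By (c), each min-max value $\mu_j$ is the infimum of the Dirichlet eigenvalues $\nu_j$ of compact subdomains. Lemma \ref{lem:trace} then gives $\mu_j\to\infty$. So there is an orthonormal basis of eigenfunctions $f_j$.

For the rest of this subsection, $\Sigma$ is a regular tangent flow of $M_t$.

\begin{lemma}\label{lem:limit}
Let $\tau_i\to-\infty$, $s_0\in\R$, and $u_i\in\cP$ with $I_{u_i}(\tau_i+s_0)\le B$. Along a subsequence, the functions $\bar u_i(p,s)=u_i(\psi_{i,s}(p),\tau_i+s)$ converge in $C^\infty_{loc}(\Sigma\times(s_0,\infty))$ to
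\[
v=\sum_ja_je^{-\mu_js}f_j,\qquad\text{where }\sum_ja_j^2e^{-2\mu_js_0}\le B.
\]
Moreover, $I_{u_i}(\tau_i+s)\to\|v(s)\|_{L^2}^2$ for each $s>s_0$.
\end{lemma}

\begin{proof}
In the metric induced by $X_i$ we have
\[
\partial_s\bar u_i=\Delta\bar u_i+\langle\partial_sX_i-\tfrac12X_i,\nabla\bar u_i\rangle,
\]
and the coefficients converge to those of $\partial_s-\cL$. By \eqref{eq:pointwise}, the $\bar u_i$ are locally uniformly bounded for $s>s_0$. So a subsequence converges smoothly to a solution $v$ of $\partial_sv=\cL v$.

Fix $s>s_0$. Since $\theta<\frac14$ in \eqref{eq:pointwise}, the integrals $\int|u_i|^{2r}d\gamma$ over $\tM_{\tau_i+s}$ are uniformly bounded for some $r>1$. By (b), the Gaussian measure of the complement of $\psi_{i,s}(K)$ tends to $\gamma(\Sigma\setminus K)$ for each compact domain $K\subset\Sigma$. H\"older's inequality now gives $I_{u_i}(\tau_i+s)\to\|v(s)\|_{L^2}^2$. In particular, $\|v(s)\|_{L^2}^2\le B$.

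By \eqref{eq:mono} and Fatou's lemma, $\int_{s_0}^\infty\|\nabla v\|_{L^2}^2\,ds\le B/2$. So by (c) we may test the equation for $v$ with $f_j$. This gives $\langle v(s),f_j\rangle=a_je^{-\mu_js}$. Letting $s\downarrow s_0$ gives the bound on the $a_j$.
\end{proof}

By polarization, the inner products $J_{\tau_i+s}$ of two such sequences also converge.

\begin{lemma}\label{lem:three}
If $\mu>0$ is not an eigenvalue, there is an integer $l_\mu$ with the following property. If $u\in\cP$, $l\ge l_\mu$, $I_u(-l)>0$ and $I_u(-l)\ge e^{2\mu}I_u(-l+1)$, then $I_u(-l-1)>e^{2\mu}I_u(-l)$.
\end{lemma}

\begin{proof}
Otherwise there are $l_i\to\infty$ and $u_i\in\cP$ with
\[
I_{u_i}(-l_i)=1,\qquad I_{u_i}(-l_i+1)\le e^{-2\mu},\qquad I_{u_i}(-l_i-1)\le e^{2\mu}.
\]
Lemma \ref{lem:limit} with $s_0=-1$ gives $\sum a_j^2=1$ and $\sum a_j^2e^{\pm2(\mu_j-\mu)}\le1$ for both signs. Hence
\begin{equation}\label{eq:cosh}
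\sum_ja_j^2\big(\cosh(2(\mu_j-\mu))-1\big)\le0.
\end{equation}
This forces $a_j=0$ whenever $\mu_j\ne\mu$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:rates}
For each nonzero $u\in\cP$, the limit over integers
\[
\mu(u)=\lim_{l\to\infty}\frac{\log I_u(-l)}{2l}
\]
exists and is an eigenvalue. Any sequence of integers $l_i\to\infty$ has a subsequence along which $u/I_u(-l_i)^{1/2}$ converges, as in Lemma \ref{lem:limit} with $\tau_i=-l_i$, to $e^{-\mu(u)s}f$ on $\Sigma\times\R$. Here $f$ is a unit eigenfunction with eigenvalue $\mu(u)$. Moreover, if $W\subset\cP$ is a subspace whose nonzero elements satisfy $\mu(u)\le\mu$, where $\mu\ge0$, then
\begin{equation}\label{eq:count}
\dim W\le\#\{j\ge0:\mu_j\le\mu\}.
\end{equation}
\end{proposition}

\begin{proof}
For large $l$ we have $I_u(-l)>0$. Consider the numbers
\[
r_l=\frac12\log\frac{I_u(-l)}{I_u(-l+1)}\ge0.
\]
By Lemma \ref{lem:three}, if $\mu'>0$ is not an eigenvalue and $r_l\ge\mu'$ for some $l\ge l_{\mu'}$, then all later terms exceed $\mu'$. So $r_l$ converges in $[0,\infty]$. Its limit is $\mu(u)$, which is finite because $u$ has polynomial growth.

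It follows that $I_u(-l_i+s)/I_u(-l_i)\to e^{-2\mu(u)s}$ for each $s\in\Z$. Lemma \ref{lem:limit} and a diagonal argument give a limit $v$ on $\Sigma\times\R$ with $\|v(s)\|_{L^2}^2=e^{-2\mu(u)s}$ for $s\in\Z$. Its coefficients satisfy \eqref{eq:cosh} with $\mu(u)$ in place of $\mu$. So $v=e^{-\mu(u)s}f$ as claimed.

For \eqref{eq:count}, we may assume that $W$ is finite dimensional. Choose $\mu'>\mu$ so that $(\mu,\mu']$ contains no eigenvalue. By Lemma \ref{lem:three}, every $u\in W$ satisfies
\[
I_u(-l)\le e^{2\mu'}I_u(-l+1)\qquad\text{for all }l\ge l_{\mu'},
\]
since otherwise $\mu(u)\ge\mu'$. The null spaces of the forms $J_{-i}$ on $W$ decrease with $i$ and have trivial intersection. So $J_{-i}$ is an inner product on $W$ for large $i$. Choose a $J_{-i}$-orthonormal basis. Its members satisfy $I_u(-i-l)\le e^{2\mu'l}$ for all integers $l\ge0$.

By Lemma \ref{lem:limit}, these bases subconverge to $\dim W$ solutions on $\Sigma\times\R$ that are orthonormal at $s=0$. The coefficients of each satisfy $\sum a_j^2e^{2\mu_jl}\le e^{2\mu'l}$ for all $l\ge0$. Thus $a_j=0$ unless $\mu_j\le\mu$, which proves \eqref{eq:count}.
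\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
Every nonzero $u\in\cP_d$ has $\mu(u)\le d/2$, so \eqref{eq:count} applies. The affine functions restrict to a $(D+1)$-dimensional subspace of $\cP_1$.
\end{proof}

\subsection{Closed tangent flows}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Let $V$ be the normal field. In \eqref{eq:graph}, the metric $g_V$ is uniformly close to that of $\Sigma$, and $|b|\le C(|V|+|\nabla V|)$. Interior $W^{2,p}$ and Schauder estimates give, for $\tau\ll0$ and every $m$,
\begin{equation}\label{eq:higher}
\|V\|_{C^m(\Sigma\times[\tau-1,\tau])}\le C_m\sup_{\sigma\in[\tau-2,\tau]}\|V(\sigma)\|_{C^1(\Sigma)}.
\end{equation}
So $\Lambda<\infty$ and $\Sigma$ is a regular tangent flow. This proves (i).

Let $W$ consist of the restrictions to the flow of the functions $c+\langle x,e\rangle$ with $c\in\R$ and $e\perp E$. Then $D+1\le k+\dim W$. Each $u\in W$ satisfies $|u|\le C(1+\sqrt{-t}\,\epsilon(t))$ for $t\ll0$. Put $\mu=\frac12-\eta>0$. In case (ii) we get $I_u(\tau)=O(e^{-2\mu\tau})$, so $\mu(u)\le\mu$ for $u\neq0$. Now (ii) follows from \eqref{eq:count}.

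In case (iii) we have $I_u(\tau)=o(e^{-2\mu\tau})$. Since $\mu(u)$ is an eigenvalue, it suffices by \eqref{eq:count} to rule out $\mu(u)=\mu$. Suppose that $\mu(u)=\mu$. Use the graph to view $u$ as a function on $\Sigma$, and let $a(\tau)$ be the projection of $u(\cdot,\tau)$ onto the $\mu$-eigenspace. The smooth convergence in Proposition \ref{prop:rates} shows that, for all $\tau\ll0$,
\[
0<\|u(\cdot,\tau)\|_{C^2}\le C\|a(\tau)\|_{L^2}.
\]
By \eqref{eq:higher}, $|\partial_\tau u-\cL_\Sigma u|\le Ce^{\eta\tau}\|u(\cdot,\tau)\|_{C^2}$. Hence
\[
\|a'+\mu a\|_{L^2}\le Ce^{\eta\tau}\|a\|_{L^2}.
\]
Since $e^{\eta\tau}$ is integrable at $-\infty$, the function $\log(e^{\mu\tau}\|a\|_{L^2})$ stays bounded as $\tau\to-\infty$. This contradicts $I_u=o(e^{-2\mu\tau})$.

Proposition \ref{prop:existence} attains (ii). Applied with a slightly larger $\eta$, it attains (iii). Applied with a small $\eta$, it attains (i) when the $\frac12$-eigenspace has dimension $k$. Proposition \ref{prop:torus} gives the last assertion.
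\end{proof}

\section{Ancient curve shortening flows}

Let $M_t$ be a connected ancient curve shortening flow with $\Lambda<\infty$, and let $\Sigma$ be a tangent flow at $-\infty$. By \eqref{eq:mono} with $u=v=1$,
\begin{equation}\label{eq:phi}
\int_{-\infty}^0\int_{\tM_\tau}|\phi|^2\,d\gamma\,d\tau<\infty.
\end{equation}
For $\zeta\in C_c^\infty(\R^N)$ we have $|\frac d{d\tau}\int\zeta\,d\gamma|\le C\int(|\phi|+|\phi|^2)\,d\gamma$. So changing the rescaled times that define $\Sigma$ by at most $1$ does not change the limit. We may therefore choose $t_i\to-\infty$ such that the curves $\Gamma_i=M_{t_i}/\sqrt{-t_i}$ converge to $\Sigma$ as measures and $\int_{\Gamma_i}|\phi|^2d\gamma\to0$.

\begin{lemma}\label{lem:curvelimit}
After passing to a subsequence, one of the following holds for some $m\ge1$.
\begin{enumerate}
\item[(A)] The $\Gamma_i$ are closed and converge in $C^1$ to a closed planar shrinker. Its polar angle is strictly monotone and its turning number is $m$.
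\item[(B)] There are lines $L_1,\dots,L_m$ through the origin, not necessarily distinct, such that for each $R\ge1$ and large $i$, $\Gamma_i\cap B_R$ consists of $m$ arcs converging in $C^1$ to the $L_j\cap B_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The length of $\Gamma_i$ in $B_R$ is at most $C\Lambda R$. Since also $F(\Gamma_i)\ge F(\tM_0)>0$, all the $\Gamma_i$ meet a fixed ball. Take any bounded sequence of points on them, and let $c_i:\R\to\R^N$ be arclength parametrizations based at these points. Then $c_i''=-\frac12c_i^\perp+\phi$. If the $\Gamma_i$ are closed, their lengths are bounded below by Fenchel's inequality $\int|c_i''|\ge2\pi$. So $\phi\to0$ in $L^2_{loc}(\R)$, and a subsequence converges in $C^1_{loc}$ to a unit speed solution of $c''=-\frac12c^\perp$. This solution lies in the span of $c(0)$ and $c'(0)$. Differentiation shows that $e^{-|c|^2/4}\,c\wedge c'$ is constant.

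Suppose that this constant is nonzero for some choice of subsequence and base points. Then $|c|e^{-|c|^2/4}$ is bounded below, so $c$ is bounded. The length bound forces the $\Gamma_i$ to be closed with bounded length, and so a subsequence converges in $C^1$ to a closed curve. Since $c\wedge c'\ne0$, its polar angle is strictly monotone and its winding number about the origin equals its turning number. This is (A).

Otherwise every such limit is a line through the origin. Then for fixed $R\ge1$ and large $i$, every component of $\Gamma_i\cap B_R$ is $C^1$-close to a diameter. In particular, it contains exactly one component of $\Gamma_i\cap B_1$. The length bound limits the number of these components, and (B) follows along a subsequence.
\end{proof}

Call a unit vector $e$ \emph{generic} if it is not orthogonal to the plane of $\Sigma$ in case (A), or to any $L_j$ in case (B). Generic vectors are dense.

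We use the following form of Sturm's theorem \cite{Angenent}. Let $u\not\equiv0$ solve a linear parabolic equation with smooth coefficients, either on a circle or on a compact interval at whose endpoints $u$ never vanishes. Then the number of zeros of $u(\cdot,t)$ is finite after the initial time, and it is nonincreasing in $t$.

\begin{lemma}\label{lem:zeros}
Let $e$ be generic and $h\in\R$. At any time $t_0$, the function $u=\langle x,e\rangle-h$ has at most $2m$ zeros on $M_{t_0}$ in case (A), and at most $m$ zeros in case (B).
\end{lemma}

\begin{proof}
In case (A), $u(\cdot,t_i)/\sqrt{-t_i}$ converges in $C^1$ to $\langle x,e\rangle$ on $\Sigma$. This function has exactly $2m$ zeros, all simple. Sturm's theorem gives the claim.

In case (B), choose $r$ with $\sqrt2\,\Lambda e^{-r^2/8}<1$. Let $x_0\in M_t$ with $t_i<t\le t_0$, and put $y=x_0/\sqrt{-t_i}$ and $\sigma=1-t/t_i\in(0,1)$. We claim that $\operatorname{dist}(y,\Gamma_i)\le r$. If not, then \eqref{eq:meanvalue} for the constant function gives
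\[
1\le(4\pi\sigma)^{-\frac12}\int_{\Gamma_i}e^{-\frac{|x-y|^2}{4\sigma}}\le\sqrt2\,e^{-\frac{r^2}8}(8\pi\sigma)^{-\frac12}\int_{\Gamma_i}e^{-\frac{|x-y|^2}{8\sigma}}<1.
\]
The claim is trivially true for $t=t_i$ as well.

Let $\delta>0$ be the least length of the projection of $e$ onto one of the $L_j$. Fix $R$ with $\delta(R-r)-r\ge1$. If $|y|=R$, then $y$ is within $r+o(1)$ of some $L_j$, so $|\langle y,e\rangle|\ge1-o(1)$. On the other hand, a zero of $u$ has $\langle y,e\rangle=h/\sqrt{-t_i}=o(1)$. Hence, for large $i$ and $\rho_i=R\sqrt{-t_i}$,
\begin{equation}\label{eq:barrier}
u\ne0\quad\text{on }M_t\cap\partial B_{\rho_i}\quad\text{for all }t\in[t_i,t_0].
\end{equation}

Let $z(t)$ be the number of zeros of $u$ on $M_t\cap B_{\rho_i}$, and fix $t_*\in[t_i,t_0]$. By \eqref{eq:barrier} and properness, the zeros at time $t_*$ form a compact subset of $M_{t_*}\cap B_{\rho_i}$. So they lie in a compact set $K$ of parameters that is mapped into $B_{\rho_i}$, where $K$ is a finite union of intervals or the whole circle, and $u\ne0$ on $\partial K$. By \eqref{eq:barrier} and properness again, the same $K$ has these properties for all $t$ near $t_*$. Sturm's theorem shows that $z$ is nonincreasing near $t_*$. Thus $z(t_0)\le z(t_i)$.

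For large $i$, the function $u(\cdot,t_i)$ is strictly monotone on each of the $m$ arcs in $B_{\rho_i}$, so $z(t_i)\le m$. Since $\rho_i\to\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Choose $t_0$ so that $M_{t_0}$ has a $D$-dimensional affine hull. Pick $D+1$ affinely independent points of $M_{t_0}$, listed in their order along the curve. Some affine function $\langle x,e\rangle-h$ alternates in sign at these points, and after a small perturbation $e$ is generic. Since the curve is connected, this function has at least $D$ zeros. Lemma \ref{lem:zeros} gives $D\le2m$ in case (A) and $D\le m$ in case (B).

We have $\Lambda\ge F(\Sigma)$. A closed shrinker satisfies $F(\Sigma)=\lambda(\Sigma)$ \cite[\S7]{CM-generic}. Baldauf and Sun \cite[Theorem A]{BS} proved that a closed planar shrinker of turning number $m$ has $\lambda(\Sigma)\ge m\lambda(S^1)$. This gives \eqref{eq:conj} in case (A). In case (B), $F(\Sigma)=m\ge D$, and $\lambda(S^1)=\sqrt{2\pi/e}<2$.
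\end{proof}

\begin{corollary}\label{cor:disconnected}
Every ancient curve shortening flow, connected or not, satisfies $D+1\le2\Lambda$. Equality holds for finitely many static lines in general position.
\end{corollary}

\begin{proof}
Assume $\Lambda<\infty$. Let $D_j$ be the dimension of the affine hull of the $j$th component, and let $\Sigma_j$ be a tangent flow of that component. Since $\lambda(S^1)>\frac32$, the proof above gives
\[
D_j+1\le3m\le2F(\Sigma_j)\ \text{ in case (A)},\qquad D_j+1\le2m=2F(\Sigma_j)\ \text{ in case (B)}.
\]
Now use $D+1\le\sum(D_j+1)$ and $\sum F(\Sigma_j)\le\lim_{\tau\to-\infty}F(\tM_\tau)\le\Lambda$. For $m$ lines in general position, $D+1=2m$ and $\Lambda=m$.
\end{proof}

\section{Codimension bounds by the entropy}

In this section $M_t$ is any ancient flow with $\Lambda<\infty$. For a compact smooth domain $\Omega\subset\tM_\tau$, we write $d_j=2\nu_j\ge0$, where the $\nu_j$ are the Dirichlet eigenvalues of $\cA$. Lemma \ref{lem:trace} reads
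\begin{equation}\label{eq:trace}
\sum_jq^{d_j}\le\Lambda(1-q)^{-n}.
\end{equation}
The first step is an infinitesimal form of the determinant argument in \cite[Lemma 3.9]{CM-complexity}.

\begin{lemma}\label{lem:slice}
For each $\epsilon>0$ there are $\tau$ and $\Omega\subset\tM_\tau$ with
\[
d_0\le\epsilon\qquad\text{and}\qquad d_0+\dots+d_D\le D+\epsilon.
\]
\end{lemma}

\begin{proof}
Let $1,u_1,\dots,u_D$ be a basis of the affine functions on the flow, and let $P(\tau)$ be its Gram determinant for $J_\tau$. Then $P>0$ for $\tau\ll0$, and $P(\tau)\le Ce^{-D\tau}$ by Hadamard's inequality. Let
\[
\cE_\tau(w)=\int_{\tM_\tau}\big(|\nabla w|^2+\tfrac14w^2|\phi|^2\big)\,d\gamma
\]
be the quadratic form of $\cA$. Let $T(\tau)$ be the trace of $2\cE_\tau$ on the affine functions with respect to $J_\tau$. By \eqref{eq:mono}, $T\le-(\log P)'$ almost everywhere. So the averages of $T$ over $[\tau,\tau_0]$, for a fixed $\tau_0\ll0$, have upper limit at most $D$ as $\tau\to-\infty$.

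By \eqref{eq:phi}, $\cE_\tau(1)$ is integrable. Hence for every $B>0$ there is a $\tau$ with $T(\tau)+B\cE_\tau(1)\le D+\epsilon/2$. Since $I_1(\tau)\ge I_1(0)>0$, a large $B$ gives $2\cE_\tau(1)/I_1(\tau)\le\epsilon/2$.

Multiply the affine functions by a cutoff function equal to $1$ on a large ball. This changes $\cE_\tau$ and $J_\tau$ on them by an arbitrarily small amount. Let $\Omega$ contain the support of the cutoff. The lemma follows from the variational characterizations of $\nu_0$ and of $\nu_0+\dots+\nu_D$.
\end{proof}

Next we show that, for large $n$, each bounded $d_j$ is coupled almost entirely to values near $d_j+1$.

\begin{lemma}\label{lem:sumrule}
For any $\Omega$ there are numbers $p_{ji}\ge0$ such that $\sum_jp_{ji}=d_i$ for all $i$, and
\[
\sum_{i\,:\,|d_i-d_j-1|\le\delta}p_{ji}\ge n-9\delta^{-2}d_j\qquad\text{for all $j$ and }0<\delta\le1.
\]
\end{lemma}

\begin{proof}
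Let $f_j$ now denote orthonormal Dirichlet eigenfunctions of $\cA$, and set $w_{ij}=|\int xf_if_j\,d\gamma|^2=w_{ji}$. The $\R^N$-valued function $xf_j$ is smooth and vanishes on $\partial\Omega$. Since $\cL x=\phi-\frac x2$,
\[
(\cA-\nu_j-\tfrac12)(xf_j)=-2\nabla f_j-f_j\phi.
\]
The two terms on the right are pointwise orthogonal, so the right side has squared $L^2$ norm $4\nu_j$. Integration by parts also gives
\[
\int\langle(\cA-\nu_j)(xf_j),xf_j\rangle\,d\gamma=\int|\nabla x|^2f_j^2\,d\gamma=n.
\]
By Parseval's identity, these two facts say that
\[
\sum_i(d_i-d_j-1)^2w_{ij}=8d_j,\qquad\sum_i(d_i-d_j)w_{ij}=2n.
\]
Define $p_{ji}=\frac18(d_i-d_j+1)^2w_{ij}$. Then $\sum_ip_{ij}=d_j$ and $\sum_ip_{ji}=d_j+n$.

If $|d_i-d_j-1|>\delta$, then $|d_i-d_j+1|\le3\delta^{-1}|d_i-d_j-1|$, so $p_{ji}\le9\delta^{-2}p_{ij}$. These indices $i$ therefore contribute at most $9\delta^{-2}d_j$ to $\sum_ip_{ji}$.
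\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Take $\Omega$ from Lemma \ref{lem:slice}. By \eqref{eq:trace} and the convexity of $d\mapsto q^d$,
\[
q^\epsilon+Dq^{1+\epsilon/D}\le\Lambda(1-q)^{-n}.
\]
Letting $\epsilon\to0$ and taking $q=1/(n+1)$ gives the first inequality.

For the second, take $\Omega$ from Lemma \ref{lem:slice} with $\epsilon=1$. Fix $s>0$, an integer $K\ge1$, and $\omega\in(0,\frac14)$. Below, the error terms depend only on $n,s,K,\omega$, and they refer to the limit $n\to\infty$. Put $q=s/n$ and $\delta=n^{-1/3}$, so that $q^\delta\to1$. For $1\le l\le K$, let
\[
U_l=[\,l-\omega-l\delta,\ l+\omega+l\delta\,],\qquad m_l=\sum_{d_j\in U_l}q^{d_j}.
\]
For large $n$, the intervals $U_l$ are disjoint and lie in $[0,K+1]$. If $l<K$, $d_j\in U_l$ and $|d_i-d_j-1|\le\delta$, then $d_i\in U_{l+1}$. So Lemma \ref{lem:sumrule} gives
\begin{align*}
(l+1+\omega+o(1))\,m_{l+1}&\ge\sum_{d_i\in U_{l+1}}d_iq^{d_i}=\sum_{d_i\in U_{l+1}}\sum_jp_{ji}q^{d_i}\\
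&\ge q^{1+\delta}\big(n-9\delta^{-2}(K+1)\big)m_l=(s+o(1))\,m_l.
\end{align*}
By \eqref{eq:trace}, $\sum_lm_l\le(e^s+o(1))\Lambda$. Iterating the previous inequality, we get
\begin{equation}\label{eq:m1}
m_1\le\Big(\frac{e^s}S+o(1)\Big)\Lambda,\qquad S=\sum_{l=1}^K\prod_{i=2}^l\frac s{i+\omega}.
\end{equation}

Let $\beta=\log(1/q)$ and $h(d)=1-\beta(d-1)$. Since $d_0+\dots+d_D\le D+1$,
\[
D+1\le\sum_{j=0}^Dh(d_j).
\]
We split this sum into three ranges. For large $n$, the terms with $d_j>1+\omega$ are negative. The terms with $|d_j-1|\le\omega$ contribute at most $m_1/q$, because $h(d)\le q^{d-1}$. By \eqref{eq:trace}, there are at most $q^{\omega-1}(1-q)^{-n}\Lambda=O(n^{1-\omega})\Lambda$ terms with $d_j<1-\omega$. Each of these is at most $1+\beta=O(\log n)$. With \eqref{eq:m1}, we conclude that
\[
D\le\Big(\frac{e^s}{sS}+o(1)\Big)n\Lambda.
\]
So the best constant satisfies $\limsup_{n\to\infty}C_n/n\le e^s/(sS)$. As $\omega\to0$ and then $K\to\infty$, we have $sS\to e^s-1$. Letting $s\to\infty$ completes the proof.
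\end{proof}

A union of $m$ static $n$-planes in general position has $D+1=(n+1)m$ and $\Lambda=m$. This suggests the exact form of the bound.

\begin{conjecture}\label{conj:sharp}
Every $n$-dimensional ancient flow satisfies $D+1\le(n+1)\Lambda$.
\end{conjecture}

Corollary \ref{cor:disconnected} proves this for $n=1$, and Theorem \ref{thm:entropy} proves it up to a factor $1+o(1)$ as $n\to\infty$.

\begin{thebibliography}{AAAW13}

\bibitem[AAAW13]{AAAW} D.~J. Altschuler, S.~J. Altschuler, S.~B. Angenent and L.~F. Wu, \emph{The zoo of solitons for curve shortening in $\R^n$}, Nonlinearity 26 (2013).

\bibitem[Ang88]{Angenent} S. Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. 390 (1988).

\bibitem[BS18]{BS} J. Baldauf and A. Sun, \emph{Sharp entropy bounds for plane curves and dynamics of the curve shortening flow}, arXiv:1808.03936.

\bibitem[ChM22]{ChMa} K. Choi and C. Mantoulidis, \emph{Ancient gradient flows of elliptic functionals and Morse index}, Amer. J. Math. 144 (2022).

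\bibitem[CLY84]{CLY} S.-Y. Cheng, P. Li and S.-T. Yau, \emph{Heat equations on minimal submanifolds and their applications}, Amer. J. Math. 106 (1984).

\bibitem[CM12]{CM-generic} T.~H. Colding and W.~P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. 175 (2012).

\bibitem[CM20]{CM-complexity} T.~H. Colding and W.~P. Minicozzi II, \emph{Complexity of parabolic systems}, Publ. Math. IH\'ES 132 (2020); arXiv:1903.03499.

\bibitem[CP13]{CP} Q.-M. Cheng and Y. Peng, \emph{Estimates for eigenvalues of $\mathfrak L$ operator on self-shrinkers}, Commun. Contemp. Math. 15 (2013).

\bibitem[CSSZ24]{CSSZ1} K. Choi, D.-H. Seo, W.-B. Su and K.-W. Zhao, \emph{Uniqueness of tangent flows at infinity for finite-entropy shortening curves}, arXiv:2405.10664.

\bibitem[CSSZ26]{CSSZ2} K. Choi, D.-H. Seo, W.-B. Su and K.-W. Zhao, \emph{Classification of ancient finite-entropy curve shortening flows}, arXiv:2603.09112.

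\bibitem[Din04]{Ding} Y. Ding, \emph{An existence theorem of harmonic functions with polynomial growth}, Proc. Amer. Math. Soc. 132 (2004).

\bibitem[Eck04]{Ecker} K. Ecker, \emph{Regularity theory for mean curvature flow}, Birkh\"auser, 2004.

\bibitem[HS97]{HS} E.~M. Harrell II and J. Stubbe, \emph{On trace identities and universal eigenvalue estimates for some partial differential operators}, Trans. Amer. Math. Soc. 349 (1997).

\bibitem[LNZ25]{LNZ} T.-K. Lee, K. Naff and J. Zhu, \emph{Planarity and convexity for pinched ancient solutions of mean curvature flow}, arXiv:2504.17922.

\bibitem[LSS22]{LSS} J.~D. Lotay, F. Schulze and G. Sz\'ekelyhidi, \emph{Ancient solutions and translators of Lagrangian mean curvature flow}, arXiv:2204.13836.

\bibitem[Sim83]{Simon} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).

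\bibitem[SS19]{SS} D. Stryker and A. Sun, \emph{Codimension bounds and rigidity of ancient mean curvature flows by the tangent flow at $-\infty$}, arXiv:1909.02535.

\bibitem[Sun24]{QSun} Q. Sun, \emph{Curve shortening flow of space curves with convex projections}, arXiv:2410.08399.

\bibitem[Wan26]{Wang} S. Wang, \emph{Entropy rigidity for self-shrinking two-spheres in arbitrary codimension}, arXiv:2612.04083.

\bibitem[WX26]{WX} P. Wang and Z. Xie, \emph{Area gaps for minimal surfaces in spheres}, arXiv:2610.28317.

\end{thebibliography}

\end{document}
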